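\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks
\begin{document}

\title{The sharp time scale of uniform Sobolev bounds\\ for the Benney--Roskes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time existence problem for the Benney--Roskes/Zakharov--Rubenchik system, with data that are only assumed to lie in a Sobolev space. Its use as a water wave model calls for uniform bounds on times of order $1/\e$, while the known results reach times of order $1$. We prove that for gravity waves the exact scale is $\log^2(1/\e)$. An energy method on spectrally localized equations gives existence and uniform bounds, with the loss of one derivative, up to that scale. Beyond it the bounds fail for arbitrarily small data and for generic data, and no fixed loss of derivatives restores them. When the Schr\"odinger operator is elliptic, the scale $1/\e$ is reached.

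\begin{description}
\item[Keywords] Benney--Roskes system; Zakharov--Rubenchik system; long time existence; norm inflation.
\end{description}
\end{abstract}

\section{Introduction}

\subsection{The Benney--Roskes system}

The interaction of a packet of water waves with the long waves that it generates was described by Benney and Roskes \cite{BR} through the system
\begin{equation}\label{BR}
\left\{\begin{array}{l}
\partial_t\psi+v\partial_1\psi+i\e Q(D)\psi+i\e\left(\alpha_0|\psi|^2+\alpha_1\zeta+\alpha_2\partial_1\phi\right)\psi=0,\\[2pt]
\partial_t\zeta+c_0^2\Delta\phi+\beta\alpha_2\,\partial_1|\psi|^2=0,\\[2pt]
\partial_t\phi+\zeta+\beta\alpha_1|\psi|^2=0.
\end{array}\right.
\end{equation}
Zakharov and Rubenchik \cite{ZR} obtained the same equations as a general model for the coupling of short waves with acoustic waves. Here $x=(x_1,x')\in\R^n$, $D=-i\nabla$, and $\e\in(0,1]$ is a small parameter. The complex function $\psi$ is the envelope of the packet, the real functions $\zeta,\phi$ are the elevation and the potential of the long waves, and
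\[
Q(\xi)=q_1\xi_1^2+q_2|\xi'|^2 .
\]
All the coefficients are real, and we suppose that
\begin{equation}\label{hyp}
\beta>0,\qquad q_1\neq0,\qquad q_2>0,\qquad(\alpha_1,\alpha_2)\neq(0,0),\qquad |v|<c_0 .
\end{equation}
For water waves with dispersion relation $\Omega$ and carrier wave number $k_0$ we have $n\le2$ and
\[
v=\Omega'(k_0),\qquad c_0=\Omega'(0),\qquad q_1=\frac{\Omega''(k_0)}2,\qquad q_2=\frac{\Omega'(k_0)}{2k_0},
\]
see \cite[Chapter 8]{Lannes} and \cite{LMS}. For gravity waves in finite depth, $\Omega$ is increasing and strictly concave. Hence \eqref{hyp} always holds, and $q_1<0$. The sign $q_1>0$ requires surface tension.

The envelope evolves on times of order $1/\e$. To justify \eqref{BR} as a model, one therefore needs solutions that exist on such times, with bounds independent of $\e$. For the Boussinesq systems, results of this kind were proved in Sobolev spaces by Saut and Xu \cite{SX} and by Burtea \cite{Burtea}.

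Much less is known for \eqref{BR}. Ponce and Saut \cite{PS} proved local well-posedness for $n=2,3$ by means of the smoothing effect of the Schr\"odinger group. Other local results are due to Luong, Mauser and Saut \cite{LMS} and to Luong \cite{Luong}. When $n=1$, global solutions were obtained by Oliveira \cite{Ol1} and by Linares and Matheus \cite{LM}, and an adiabatic limit is studied in \cite{Ol2}. As explained in \cite{LMS,Luong}, the available local methods give a time of order $1$. Both papers raise the problem of reaching $1/\e$, and a time $\e^{-a}$ with $a>0$ is proposed in \cite{Luong} as an intermediate goal. For the Zakharov system, whose Schr\"odinger operator is elliptic, the corresponding question is the subsonic limit, for which we refer to \cite{SW,KPV,MN}.

\subsection{The main result}

We determine the time scale on which uniform Sobolev bounds hold for \eqref{BR}. Let us first simplify the system. We pass to the frame moving with velocity $ve_1$, we put $u=\zeta+ic_0|D|\phi$, and we rename $\sqrt{\beta c_0}\,\psi$ as $\psi$, which only changes the value of $\alpha_0$. The pair $U=(\psi,u)$ solves
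\begin{equation}\label{S}
\left\{\begin{array}{l}
i\partial_t\psi=\e Q(D)\psi+\e V\psi,\qquad V=\alpha_0|\psi|^2+\Rea\,\alpha(D)u,\\[2pt]
i\partial_tu=\omega(D)u+|D|\alpha(D)|\psi|^2,\\[2pt]
U_{|t=0}=U_0,
\end{array}\right.
\end{equation}
where
\[
\omega(\xi)=c_0|\xi|-v\xi_1,\qquad \alpha(\xi)=\alpha_1+\frac{\alpha_2\xi_1}{c_0|\xi|}.
\]
We have $\omega(\xi)\ge\omega_0|\xi|$ with $\omega_0=c_0-|v|>0$, and $\|u\|_{H^s}^2=\|\zeta\|_{H^s}^2+c_0^2\|\nabla\phi\|_{H^s}^2$. We shall use the spaces
\[
X^s=H^s\times H^{s-\frac12},\qquad Y^s=H^s\times H^{s-1},
\]
normed by the sum of the two norms. The first one is the space of \cite{PS}. Let $s_0$ be the smallest integer larger than $\frac n2+2$. We shall see that, for $s\ge s_0+1$, each $U_0\in X^s$ generates a unique maximal solution $U\in\mathcal C([0,T^\star);X^s)$.

\begin{definition}\label{def}
A function $\mathcal T:(0,1]\to(0,\infty)$ is an admissible time scale for the pair $(s,s')$ if, for each $R>0$, there are $c,C,\e_0>0$ such that $\|U_0\|_{X^s}\le R$ and $\e\le\e_0$ imply
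\[
T^\star>c\,\mathcal T(\e)\qquad\text{and}\qquad\sup_{0\le t\le c\mathcal T(\e)}\|U(t)\|_{Y^{s'}}\le C .
\]
\end{definition}

The long time existence problem asks whether $1/\e$ is admissible, possibly with a loss $s-s'$ of derivatives. Our answer is the following.

\begin{theorem}\label{main}
Let $n\ge1$ and assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Let $q_1<0$, let $k\ge1$ be an integer and let $s\ge4k+s_0+3$. Then $\mathcal T$ is admissible for $(s,s-k)$ if and only if
\[
\mathcal T(\e)=O\left(\log^2(1/\e)\right)\qquad\text{as }\e\to0 .
\]
Moreover, if $\mathcal T(\e)/\log^2(1/\e)\to\infty$, then every $U_0$ in a residual subset of $X^s$ satisfies
\begin{equation}\label{generic}
\limsup_{\e\to0}\ \sup_{0\le t<\min(T^\star,\mathcal T(\e))}\|U(t)\|_{Y^{s-k}}=\infty .
\end{equation}
\item[(ii)] Let $q_1>0$ and $s\ge s_0+1$. Then $1/\e$ is admissible for $(s,s)$.
\end{enumerate}
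\end{theorem}

Thus, for gravity waves, uniform bounds hold neither on times $1/\e$ nor on times $\e^{-a}$. Part (i) is the main result, and it follows from two more precise statements, Theorems \ref{exist} and \ref{unstable}. Part (ii) is much simpler and is in the spirit of what is known for the Zakharov system.

Let us explain the logarithm. If $q_1<0$, the equation $-\e Q(\xi)=\omega(\xi)$ has a solution $\xi\parallel e_1$ of size $1/\e$. At that frequency, $\bar\psi$ and $u$ travel in the same direction and amplify each other, at a rate proportional to the amplitude of the low frequency part of $\psi$. A packet of length $\ell$, bounded in $H^s$, can have amplitude $\ell^{-1/2}$. Crossing it takes a time $\ell$ and produces a gain $e^{c\sqrt\ell}$, which is a power of $1/\e$ when $\ell\approx\log^2(1/\e)$. Amplification of this type is classical in plasma physics \cite{Kruer}. Rigorous instability results for related systems can be found in \cite{CM,LT}, and the failure of a singular limit of similar structure is discussed in \cite{BSSZ}.

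The positive part consists in showing that nothing grows faster than $e^{C\sqrt t}$, at any frequency. We follow the method of Burtea \cite{Burtea}, which has two ingredients. First, each dyadic block receives its own energy, with weights depending on the solution. Second, when the corrected energy is not positive, one adds a small multiple of the unweighted energy. The latter obeys a much worse differential inequality, but the small factor pays for it. Our weights are of the kind introduced by Doi \cite{Doi}, and our corrections are normal forms \cite{Shatah}, used inside the energy as in \cite{HITW}. The point specific to \eqref{S} is that two resonant waves never travel in opposite directions, so that they can share the same weight.

Section \ref{S2} contains the energy estimates. In Section \ref{S3} we construct the solutions on times of order $\log^2(1/\e)$ and give an explosion criterion. In Section \ref{S4} we exhibit the instability and prove Theorem \ref{main}. Section \ref{S5} discusses the scope of the result. The tools from Fourier analysis are proved in the Appendix.

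\subsection{Notations}

We write $\langle f,g\rangle=\int f\bar g$, $\|f\|=\|f\|_{L^2}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. A Fourier multiplier is often denoted by its symbol. We use the dyadic blocks of \cite{BCD}: $\Delta_{-1}=\chi(D)$ and $\Delta_j=\varphi(2^{-j}D)$ for $j\ge0$. The functions $\chi,\varphi$ are radial, $\chi=1$ on $B(0,\frac34)$, $\supp\chi\subset B(0,\frac43)$ and $\supp\varphi\subset\{\frac34\le|\xi|\le\frac83\}$. We put $f_j=\Delta_jf$.

Fix a smooth radial function $\tilde\varphi$ with values in $[0,1]$, equal to $1$ near $\supp\varphi$ and supported in $\mathcal A=\{\frac12\le|\xi|\le3\}$. For $\lambda\geq1$, we write $m\in\mathcal S_\lambda$ if $m(\lambda\,\cdot)$ is supported in $\mathcal A$ and is bounded, with all its derivatives, by constants depending only on $n$ and on the coefficients of \eqref{S}. On functions with spectrum in $\lambda\supp\varphi$, a homogeneous multiplier of degree $d$ acts as an element of $\lambda^d\mathcal S_\lambda$.

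The constants $C$ do not depend on $\e,j,T$, and the constants $C_M$ may also depend on a bound $M$. Finally,
\[
N_s=\|U\|_{Y^s}+\e^{\frac12}\|u\|_{H^{s-\frac12}} .
\]

\section{Energy-type estimates}\label{S2}

In this section $s\ge s_0$, $T\le1/\e$, and $U\in\mathcal C([0,T];X^s)$ is a solution of \eqref{S} such that
\begin{equation}\label{M}
\sup_{[0,T]}\|U\|_{Y^{s_0}}\le M .
\end{equation}
Then $\|\psi\|_{W^{2,\infty}}+\|V\|_{W^{1,\infty}}\le C_M$ and $\|\partial_t\psi\|_{H^{s_0-2}}\le C_M\e$. We denote by $(d_j)$ any nonnegative sequence with $\|(2^{js}d_j)\|_{\ell^2}\le C_M\|U(t)\|_{Y^s}$, and by $O(d_j)$ a function whose $L^2$ norm is at most $d_j$.

Let $j\ge0$ and $\lambda=2^j$. We apply Proposition \ref{prod} to $\psi\Rea\alpha u$ with $\sigma=s$ and to $\psi\bar\psi$ with $\sigma=s+1$. After commuting $|D|\alpha$ with $\psi$ and $\bar\psi$ by Proposition \ref{comm}, we get
\begin{equation}\label{high}
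\left\{\begin{array}{l}
i\partial_t\psi_j=\e Q\psi_j+\e\psi\Rea\alpha u_j+O(\e d_j),\\[2pt]
i\partial_tu_j=\omega u_j+\bar\psi\,|D|\alpha\psi_j+\psi\,|D|\alpha\bar\psi_j+O(d_j).
\end{array}\right.
\end{equation}

At low frequencies it is better to remove from $u$ the part which is slaved to $\psi$. Set $\mathcal K=|D|\alpha/\omega$, a multiplier of degree $0$, and $w=u+\mathcal K|\psi|^2$. As $V$ is real,
\begin{equation}\label{w}
i\partial_tw=\omega w+\e\mathcal K\Sigma,\qquad \Sigma=\bar\psi Q\psi-\psi Q\bar\psi=\sum_{l=1}^nq_lD_l\left(\bar\psi D_l\psi-\psi D_l\bar\psi\right),
\end{equation}
where $q_l=q_2$ for $l\ge2$. Propositions \ref{prod} and \ref{comm}, applied to the last expression, give
\begin{equation}\label{Sigma}
\Sigma_j=\bar\psi Q\psi_j-\psi Q\bar\psi_j+O(\lambda d_j).
\end{equation}
Since $w_j-u_j=O(d_j)$, we obtain
\begin{equation}\label{low}
\left\{\begin{array}{l}
i\partial_t\psi_j=\e Q\psi_j+\e\psi\Rea\alpha w_j+O(\e d_j),\\[2pt]
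i\partial_tw_j=\omega w_j+\e\bar\psi\,\mathcal KQ\psi_j-\e\psi\,\mathcal KQ\bar\psi_j+O(\e\lambda d_j).
\end{array}\right.
\end{equation}
For the first block, \eqref{S} and \eqref{w} give directly
\begin{equation}\label{first}
\frac d{dt}\left(\|\psi_{-1}\|^2+\|w_{-1}\|^2\right)^{\frac12}\le\e d_{-1}.
\end{equation}

\subsection{The elliptic case}

Suppose in this subsection that $q_1>0$. The quantity
\[
H_j=\langle Q\psi_j,\psi_j\rangle+\frac12\left\langle\frac{\omega}{|D|}w_j,w_j\right\rangle
\]
is then equivalent to $\lambda^2\|\psi_j\|^2+\|w_j\|^2$. By the first equation of \eqref{low}, the time derivative of its first term is
\[
-2\e\int\Ima(\bar\psi Q\psi_j)\,\Rea\alpha w_j ,
\]
up to an error bounded by $\e\lambda d_j\sqrt{H_j}$. By \eqref{w}, the derivative of the second term is $\e\Ima\langle\Sigma_j,\alpha w_j\rangle$. According to \eqref{Sigma}, this is the opposite of the integral above, up to the same error. Hence $H_j'\le\e\lambda d_j\sqrt{H_j}$. We integrate in time, multiply by $2^{j(s-1)}$, take the $\ell^2$ norm and use \eqref{first}. The function $y_s=\|\psi\|_{H^s}+\|w\|_{H^{s-1}}$ therefore satisfies
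\begin{equation}\label{ell}
y_s(t)\le Cy_s(0)+C_M\e\int_0^ty_s ,
\end{equation}
with $C$ independent of $M$.

\subsection{A refined estimate for one block}

From now on the sign of $q_1$ is arbitrary. Fix $\delta_0\in(0,1]$ so small that $\e|Q|\le\omega_0\lambda/4$ on $\lambda\mathcal A$ whenever $\e\lambda\le\delta_0$. We call the block \emph{low} if $\e\lambda\le\delta_0$ and \emph{high} otherwise, and we set
\[
\kappa=\e\lambda\quad\text{for a low block},\qquad\kappa=\sqrt{\e\lambda}\quad\text{for a high block}.
\]
In both cases,
\begin{equation}\label{kappa}
\frac\kappa\lambda+\frac{\kappa^2}\lambda\le C\e .
\end{equation}
For $\mu,\nu\in\{+,-\}$ put $P_\mu(\xi)=\mu\e Q(\xi)$ and $\Omega_\nu(\xi)=\nu\omega(\nu\xi)$, and consider the linear system
\begin{equation}\label{lin}
\left\{\begin{array}{l}
i\partial_ta_\mu=P_\mu(D)a_\mu+\kappa\sum_\nu g_{\mu\nu}\,m_{\mu\nu}(D)b_\nu+f_\mu,\\[3pt]
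i\partial_tb_\nu=\Omega_\nu(D)b_\nu+\kappa\sum_\mu g'_{\nu\mu}\,m'_{\nu\mu}(D)a_\mu+f'_\nu .
\end{array}\right.
\end{equation}
We write
\[
E_0=\sum_\pm\left(\|a_\pm\|^2+\|b_\pm\|^2\right),\qquad S=\sum_\pm\left(\|f_\pm\|+\|f'_\pm\|\right),\qquad\tau=\sqrt{1+T}.
\]
The letter $\Lambda$ stands for any quantity of the form $C_Me^{C_M\sqrt T}$, and it may change from line to line.

\begin{proposition}\label{block}
Let $T\le1/\e$, and let $a_\pm,b_\pm\in\mathcal C^1([0,T];L^2)$ solve \eqref{lin} and have their spectrum in $\lambda\supp\varphi$. Assume that the symbols $m_{\mu\nu},m'_{\nu\mu}$ belong to $\mathcal S_\lambda$, and that each coefficient $g\in\{g_{\mu\nu},g'_{\nu\mu}\}$ satisfies
\[
\|g\|_{L^\infty_TH^{s_0}}+\e^{-1}\|\partial_tg\|_{L^\infty_TH^{s_0-2}}\le M .
\]
Then there is a Lipschitz function $E$ on $[0,T]$ such that
\[
\Lambda^{-1}E_0\le E\le\Lambda E_0,\qquad E'\le\left(\frac C\tau+\e\Lambda\right)E+\Lambda S\sqrt E .
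\]
\end{proposition}

\begin{proof}
In Steps 1 to 5 the block is high, so that $\kappa^2=\e\lambda$ and $1/\lambda\le C\e$.

\medskip\noindent\emph{Step 1: cutting the annulus.}
Let $|\xi_0|=1$, and let $\iota$ be a sign with $\iota Q(\xi_0)\ge0$. For each $\nu$, the vectors $p=\iota\nu\nabla Q(\xi_0)$ and $p'=\nabla\Omega_\nu(\xi_0)$ are nonzero, and Euler's relation gives
\[
\nu\xi_0\cdot p=2\iota Q(\xi_0)\ge0,\qquad\nu\xi_0\cdot p'=\omega(\nu\xi_0)>0 .
\]
Hence $p$ is not a negative multiple of $p'$, and some unit vector $e$ satisfies $e\cdot p>0$ and $e\cdot p'>0$. These inequalities persist, with a uniform lower bound, for the directions in an open cone around $\xi_0$. If $Q(\xi_0)\ne0$, we also require that $\iota Q>0$ in the cone. If $Q(\xi_0)=0$, we take a cone which is suitable for both values of $\iota$.

Cover the sphere by finitely many such cones. Take smooth real functions $\vartheta$, homogeneous of degree $0$ and supported in these cones, whose squares add up to $1$. Take also smooth real functions $\chi_\pm$ on $\R$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\iota(y)=0$ for $\iota y\le-\omega_0/4$. A cone with $Q(\xi_0)\neq0$ provides the symbol $\tilde\varphi(\xi/\lambda)\vartheta(\xi)$, with its sign $\iota$. A cone with $Q(\xi_0)=0$ provides the two symbols
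\[
\tilde\varphi(\xi/\lambda)\,\vartheta(\xi)\,\chi_\iota\left(\e Q(\xi)/\lambda\right),\qquad\iota=\pm .
\]
We obtain a finite family of symbols $\theta$, each with a sign $\iota$ and two directions $e=e(\theta,\nu)$. They satisfy
\begin{equation}\label{theta}
\sum\theta^2=1\ \text{ on }\lambda\supp\varphi,\qquad|\partial^\gamma\theta|\le C_\gamma\e\ \text{ for }\gamma\ne0 .
\end{equation}
On the intersection of $\lambda\mathcal A$ with the cone of $\theta$ we have, for some fixed $c_1>0$,
\begin{equation}\label{dir}
e\cdot\nabla P_{\iota\nu}\ge c_1\kappa^2,\qquad e\cdot\nabla\Omega_\nu\ge0 .
\end{equation}
On $\supp\theta$ we have $\iota\e Q\ge-\omega_0\lambda/4$, and therefore
\begin{equation}\label{gap}
|P_{-\iota\nu}-\Omega_\nu|=\omega(\nu\xi)+\iota\e Q(\xi)\ge\omega_0\lambda/4 .
\end{equation}
In other words, on each piece $b_\nu$ shares a direction with $a_{\iota\nu}$ and does not resonate with $a_{-\iota\nu}$.

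\medskip\noindent\emph{Step 2: the weights.}
Let $\eta_z=\eta(\cdot-z)$, $z\in\mathbb Z^n$, be a smooth partition of unity with $\eta$ compactly supported. Let $\mathsf g_z$ be the supremum of $\|\eta_zg(t)\|_{H^{s_0-1}}$ over $t\le T$ and over the coefficients $g$. We have
\[
\sup_{t\le T}\|\eta_zg\|_{H^{s_0-1}}^2\le\|\eta_zg(0)\|_{H^{s_0-1}}^2+2\int_0^T\|\eta_zg\|_{H^{s_0}}\|\eta_z\partial_tg\|_{H^{s_0-2}}\,dt .
\]
As $\e T\le1$, it follows that $\sum\mathsf g_z^2\le C_M$. Put
\[
\rho(x)=\sum_z\left(\mathsf g_z+\langle z\rangle^{-n}\right)\langle x-z\rangle^{-n-1},\qquad\varrho_e(y)=\int_{\R^n}\langle y-e\cdot x\rangle^{-2}\rho(x)^2\,dx .
\]
Then $\|\rho\|_{L^2\cap L^\infty}\le C_M$, $\mathsf g_z\le\rho(z)$ and $\rho(x)\le C\langle x-x'\rangle^{n+1}\rho(x')$ for all $x,x'\in\R^n$. In particular Proposition \ref{weight} applies to $\rho$. Moreover,
\begin{equation}\label{rho}
|g|+|\nabla g|\le C\rho,\qquad\rho(x)^2\le C\varrho_e(e\cdot x),\qquad\|\varrho_e\|_{L^1\cap L^\infty}\le C_M,\qquad|\varrho_e^{(l)}|\le C_l\varrho_e .
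\end{equation}

Let $K$ be a constant to be chosen. For each pair $(\theta,\nu)$ we put $\mu=\iota\nu$ and
\[
A=\theta a_\mu,\qquad B=\theta b_\nu,\qquad W=\exp\left(-K\tau\int_{-\infty}^{e\cdot x}\varrho_e\right),\qquad\varpi=\sqrt{\varrho_e(e\cdot x)W}.
\]
We have $\Lambda^{-1}\le W\le1$ and $\nabla W=-K\tau\varpi^2e$. The functions $W$, $W^{1/2}$ and $\varpi$ are bounded by $\Lambda$ in $W^{2,\infty}$. Define
\[
E_1=\sum_{\theta,\nu}\int W\left(|A|^2+|B|^2\right),\qquad\mathcal D^2=\sum_{\theta,\nu}\|\varpi A\|^2 .
\]
Then $\Lambda^{-1}E_0\le E_1\le E_0$. Since $a_\pm=\sum\theta(\theta a_\pm)$, Proposition \ref{weight} and \eqref{rho} give
\begin{equation}\label{D}
\|\rho\,\theta a_\pm\|+\|\rho a_\pm\|\le\Lambda\mathcal D .
\end{equation}
We denote by $\mathcal R$ any quantity bounded in modulus by
\[
\Lambda\left(\e\kappa\mathcal D\sqrt{E_0}+\e E_0+S\sqrt{E_0}\right).
\]

\medskip\noindent\emph{Step 3: the derivative of $E_1$.}
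We have
\begin{equation}\label{dA}
\frac d{dt}\int W|A|^2=\langle i[P_\mu,W]A,A\rangle+2\kappa\sum_{\nu'}\Ima\left\langle W\theta\left(g_{\mu\nu'}m_{\mu\nu'}b_{\nu'}\right),A\right\rangle+\mathcal R,
\end{equation}
and a similar identity for $B$.

In the first term, $P_\mu$ can be replaced by $P_\mu\tilde\varphi(\cdot/\lambda)\in\e\lambda^2\mathcal S_\lambda$. By Proposition \ref{comm}, this term equals
\[
-K\tau\Rea\left\langle\varpi^2(e\cdot\nabla P_\mu)(D)A,A\right\rangle+\mathcal R .
\]
By \eqref{dir}, on the spectrum of $A$ we can write $e\cdot\nabla P_\mu=c_1\kappa^2+p$, where $p\in\kappa^2\mathcal S_\lambda$ is nonnegative everywhere. It suffices for this to multiply $e\cdot\nabla P_\mu-c_1\kappa^2$ by $\tilde\varphi(\cdot/\lambda)$ and by an angular cutoff slightly larger than $\vartheta$. Now
\[
\Rea\langle\varpi^2pA,A\rangle=\langle p\,\varpi A,\varpi A\rangle+\Rea\langle[\varpi,p]A,\varpi A\rangle\ge-\e\Lambda E_0 .
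\]
The same computation applies to $\Omega_\nu$, with errors of size $\Lambda E_0/\lambda\le\e\Lambda E_0$. Thus
\begin{equation}\label{transport}
\langle i[P_\mu,W]A,A\rangle+\langle i[\Omega_\nu,W]B,B\rangle\le-c_1K\tau\kappa^2\|\varpi A\|^2+\mathcal R .
\end{equation}

In the coupling terms we commute $\theta$ with the coefficient. By \eqref{theta}, Proposition \ref{weight} and \eqref{D},
\[
\kappa|\langle W[\theta,g]mb_\pm,A\rangle|\le C\kappa\e\|b_\pm\|\|\rho A\|,\qquad
\kappa|\langle W[\theta,g']m'a_\pm,B\rangle|\le C\kappa\e\|\rho a_\pm\|\|B\| ,
\]
so these commutators are of type $\mathcal R$.

Next we consider the terms which couple $A$ with $B$. Because both carry the same weight, \eqref{rho} gives
\begin{align*}
\kappa|\langle Wg\,mB,A\rangle|+\kappa|\langle Wg'm'A,B\rangle|
&\le C\kappa\left(\|\varpi A\|\|W^{\frac12}mB\|+\|\varpi m'A\|\|W^{\frac12}B\|\right)\\
&\le C\kappa\|\varpi A\|\|W^{\frac12}B\|+\mathcal R\\
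&\le C\tau\kappa^2\|\varpi A\|^2+\frac C\tau\|W^{\frac12}B\|^2+\mathcal R .
\end{align*}
In the second line we commuted $m,m'$ with the weights and used \eqref{kappa}. The constant $C$ does not depend on $K$. We fix $K$ so large that \eqref{transport} absorbs the first term of the last line and leaves $-\tau\kappa^2\|\varpi A\|^2$.

The remaining terms couple $A$ with $\theta b_{-\nu}$, or $B$ with $\theta a_{-\mu}$. In those of the second kind we move the multiplier to $B$, which costs $\Lambda\kappa E_0/\lambda$, and we take the complex conjugate. We arrive at
\begin{equation}\label{E1}
E_1'\le-\tau\kappa^2\mathcal D^2+\frac C\tau E_1+\mathcal R+\sum\pm2\kappa\Ima\langle G\,m\theta b_{\nu'},\theta a_{\mu'}\rangle .
\end{equation}
The sum is finite. In each of its terms $\mu'=-\iota\nu'$, $m\in\mathcal S_\lambda$, and $G$ is the product of a weight $W$ by a coefficient or its conjugate. In particular,
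\[
|G|+|\nabla G|\le\Lambda\rho,\qquad|\nabla^2G|\le\Lambda,\qquad|\partial_tG|\le\e\Lambda .
\]

\medskip\noindent\emph{Step 4: the corrections.}
For each term of this sum, put
\[
h=\frac{m\theta}{P_{\mu'}-\Omega_{\nu'}},\qquad I=\langle G\,h(D)b_{\nu'},\theta a_{\mu'}\rangle .
\]
By \eqref{gap}, $|h|\le C/\lambda$. System \eqref{lin} yields
\[
I'=i\langle G\,m\theta b_{\nu'},\theta a_{\mu'}\rangle+i\langle[P_{\mu'},G]hb_{\nu'},\theta a_{\mu'}\rangle+J,\qquad
|J|\le\frac\Lambda\lambda\left((\e+\kappa)E_0+S\sqrt{E_0}\right).
\]
As $P_{\mu'}$ is a differential operator, we have the pointwise bound $|[P_{\mu'},G]f|\le\e\Lambda(\rho|\nabla f|+|f|)$. Consequently
\begin{equation}\label{PG}
\kappa\left|\langle[P_{\mu'},G]hb_{\nu'},\theta a_{\mu'}\rangle\right|\le\e\kappa\Lambda\|b_{\nu'}\|\|\rho\,\theta a_{\mu'}\|+\e\Lambda\frac\kappa\lambda E_0 .
\end{equation}
By \eqref{kappa} and \eqref{D}, both this term and $\kappa J$ are of type $\mathcal R$. Let $E_2=\sum\pm2\kappa\Rea I$, with the same signs as in \eqref{E1}. The sum in \eqref{E1} cancels, and
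\[
(E_1+E_2)'\le-\tau\kappa^2\mathcal D^2+\frac C\tau E_1+\mathcal R,\qquad|E_2|\le\Lambda_0\frac\kappa\lambda E_0,
\]
where $\Lambda_0$ is a fixed quantity of type $\Lambda$.

\medskip\noindent\emph{Step 5: positivity.}
The quantity $E_1+E_2$ need not be positive. As in \cite{Burtea}, we add a multiple of the unweighted energy:
\[
E=E_1+E_2+\Lambda_0\frac\kappa\lambda E_0 .
\]
Then $E_1\le E\le\Lambda E_0$. For $E_0$ we only have the crude inequality $E_0'\le C_M\kappa E_0+CS\sqrt{E_0}$. After multiplication by $\Lambda_0\kappa/\lambda$, its right-hand side is of type $\mathcal R$ by \eqref{kappa}. Finally,
\[
\Lambda\e\kappa\mathcal D\sqrt{E_0}\le\kappa^2\mathcal D^2+\e^2\Lambda^2E_0 .
\]
This proves the proposition for high blocks.

\medskip\noindent\emph{Step 6: low blocks.}
By the choice of $\delta_0$, we have $|P_\mu-\Omega_\nu|\ge\omega_0\lambda/4$ on $\lambda\mathcal A$ for all four pairs $(\mu,\nu)$. We take $\theta=1$, $W=1$ and $E_1=E_0$, and we treat every coupling term as in Step 4. Since $\kappa\le1$, the right-hand side of \eqref{PG} is at most $\e\Lambda E_0$, so no term $\mathcal D$ is needed. Step 5 is unchanged.
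\end{proof}

\subsection{The a priori bound}

\begin{proposition}\label{apriori}
Under the assumptions made at the beginning of Section \ref{S2},
\begin{equation}\label{top}
\sup_{[0,T]}N_s\le\Lambda e^{\e T\Lambda}N_s(0),\qquad\Lambda=C_Me^{C_M\sqrt T}.
\end{equation}
If $s\ge s_0+1$, the function $y_{s-1}=\|\psi\|_{H^{s-1}}+\|w\|_{H^{s-2}}$ satisfies
\begin{equation}\label{lower}
y_{s-1}(t)\le y_{s-1}(0)+C_M\e\int_0^tN_s .
\end{equation}
\end{proposition}

\begin{proof}
Put $a_+=\psi_j$, and
\[
b_+=\lambda^{-1}w_j\quad\text{for a low block},\qquad b_+=\sqrt{\e/\lambda}\,u_j\quad\text{for a high block}.
\]
Let $a_-=\bar a_+$ and $b_-=\bar b_+$. By \eqref{low} and \eqref{high}, these functions solve a system \eqref{lin} with coefficients $\psi,\bar\psi$ and with $S\le\e d_j$. Let $E^j$ be the energy given by Proposition \ref{block}, and let $E^{-1}$ be the squared quantity in \eqref{first}. Then
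\begin{equation}\label{Ej}
\sqrt{E^j(t)}\le\sqrt{E^j(0)}+\int_0^t\left(\left(\frac C\tau+\e\Lambda\right)\sqrt{E^j}+\e\Lambda d_j\right).
\end{equation}
Since $\|w-u\|_{H^{s-1}}\le C_M\|\psi\|_{H^{s-1}}$, the norm $\|(2^{js}\sqrt{E^j})\|_{\ell^2}$ lies between $\Lambda^{-1}N_s$ and $\Lambda N_s$. Minkowski's inequality and Gronwall's lemma give \eqref{top}, because $T/\tau\le\sqrt T$.

For \eqref{lower} we use Duhamel's formula in the first equation of \eqref{S} and in \eqref{w}. The two linear groups are unitary, and $\|V\psi\|_{H^{s-1}}+\|\Sigma\|_{H^{s-2}}\le C_M\|U\|_{Y^s}$.
\end{proof}

\section{Existence and uniqueness}\label{S3}

\begin{theorem}\label{exist}
Assume \eqref{hyp}, and let $s\ge s_0+1$ and $R>0$. There is a constant $C\ge1$ with the following property. If $\|U_0\|_{X^s}\le R$, $\e\in(0,1]$ and
\begin{equation}\label{time}
C\e Te^{C\sqrt T}\le1,
\end{equation}
then \eqref{S} has a solution $U\in\mathcal C([0,T];X^s)$, and
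\[
\|U(t)\|_{Y^{s-1}}\le C,\qquad N_s(t)\le Ce^{C\sqrt t}\qquad\text{for }0\le t\le T .
\]
On any bounded interval, there is at most one solution which is bounded in $X^s$. If the maximal time of existence $T^\star$ is finite, then
\begin{equation}\label{explosion}
\limsup_{t\to T^\star}\|U(t)\|_{Y^{s_0}}=\infty .
\end{equation}
\end{theorem}

\begin{proof}
For $p\in\mathbb N^*$, replace $\alpha(\xi)$ by $\alpha(\xi)\chi(\xi/p)$ in both equations of \eqref{S}. The nonlinear terms become Lipschitz on bounded subsets of $X^s$. Hence there is a solution $U^p$, which can be continued as long as it stays bounded in $X^s$. Section \ref{S2} only uses bounds on $\alpha$ which the truncated symbols satisfy uniformly in $p$. So Proposition \ref{apriori} applies to $U^p$.

As long as $y_{s-1}\le y_{s-1}(0)+1$, we have $\|U^p\|_{Y^{s-1}}\le M$ for some $M$ depending only on $R$. In particular \eqref{M} holds. If $C$ is large enough, \eqref{time} implies $\e T\Lambda\le1$. Then \eqref{top} and \eqref{lower} give
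\[
N_s\le6R\Lambda,\qquad y_{s-1}\le y_{s-1}(0)+6C_MR\,\e T\Lambda\le y_{s-1}(0)+\tfrac12 .
\]
By continuity, $U^p$ exists on $[0,T]$ and satisfies these bounds. Applying \eqref{top} on $[0,t]$ gives the announced bound for $N_s(t)$. Going back to \eqref{Ej}, we also see that
\begin{equation}\label{CL}
\sum_j2^{2js}\sup_{[0,T]}\left(\|\psi^p_j\|^2+2^{-j}\|u^p_j\|^2\right)
\end{equation}
is bounded independently of $p$, for fixed $\e$.

The time derivatives $\partial_tU^p$ are bounded in $L^2$. By Ascoli's theorem, a subsequence converges in $\mathcal C([0,T];L^2_{loc})$ and weakly-$*$ in $L^\infty(0,T;X^s)$. The strong local convergence of $\psi^p$ allows us to pass to the limit in all the products, so the limit $U$ solves \eqref{S}. It inherits the preceding bounds. Each of its blocks is continuous in time and the sum \eqref{CL} is finite, so $U\in\mathcal C([0,T];X^s)$.

Let now $U^1,U^2$ be two solutions bounded in $X^s$, with the same datum. We may suppose that $T\le1$. Their difference $\dot U=(\dot\psi,\dot u)$ satisfies
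\[
i\partial_t\dot\psi=\e Q\dot\psi+\e V^1\dot\psi+\e(V^1-V^2)\psi^2,\qquad
i\partial_t\dot u=\omega\dot u+|D|\alpha\left(\overline{\psi^1}\dot\psi+\psi^2\overline{\dot\psi}\right).
\]
We localize these equations as in \eqref{high}, at the regularity $s_0$. The coefficients are now $\psi^2$ and $\overline{\psi^1}$. The terms in which $\Delta_j$ falls on $U^1$ or $U^2$ are remainders, because $s\ge s_0+1$. Thus the remainders satisfy $\|(2^{js_0}d_j)\|_{\ell^2}\le C\|\dot U\|_{Y^{s_0}}$. We use Proposition \ref{block} for the high blocks, and the plain $L^2$ estimate for the finitely many others. This gives
\[
\|\dot U(t)\|_{X^{s_0}}\le C\int_0^t\|\dot U\|_{X^{s_0}},
\]
with $C$ depending on $\e$ and on the two solutions. Hence $\dot U=0$.

Finally, suppose that $T^\star<\infty$ and that \eqref{explosion} fails. Applying \eqref{top} on intervals of length at most $1$, we see that $U$ stays bounded in $X^s$ on $[0,T^\star)$. For fixed $\e$, condition \eqref{time} provides an existence time which depends only on this bound. The solution can thus be continued beyond $T^\star$, which is absurd.
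\end{proof}

\section{The proof of Theorem \ref{main}}\label{S4}

\subsection{The instability}

We now show that the time given by \eqref{time} has the right order when $q_1<0$.

\begin{theorem}\label{unstable}
Assume \eqref{hyp} and $q_1<0$. Let $k\ge1$ be an integer, $s\ge4k+s_0+3$ and $\delta>0$. There is a constant $C_\delta$ with the following property. For every $U_*=(\psi_*,u_*)\in(\mathcal C_c^\infty)^2$ and all small $\e$, there are data $U_0^\e\in(\mathcal C_c^\infty)^2$ such that $\|U_0^\e-U_*\|_{X^s}\le\delta$ and
\[
\lim_{\e\to0}\ \sup\left\{\|U^\e(t)\|_{Y^{s-k}}:\ 0\le t\le C_\delta\log^2(1/\e),\ t<T^\star\right\}=\infty .
\]
\end{theorem}

\begin{proof}
Write $\alpha_\pm=\alpha(\pm e_1)$, $\omega_\pm=\omega(\pm e_1)$ and $s'=s-k$. By \eqref{hyp}, $\alpha_+$ and $\alpha_-$ are not both zero. Changing $x_1$ into $-x_1$ and $u$ into $-u$ if necessary, we may suppose that $\alpha_+>0$ and $\alpha_+\ge|\alpha_-|$.

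\medskip\noindent\emph{Step 1: the data.}
Set
\[
\lambda=\frac{\omega_+}{\e|q_1|},\qquad b=\sqrt{\frac{\e\lambda}2},\qquad r=\lambda^{\frac13},\qquad\mathsf a=\lambda^{-s-1}.
\]
The number $b$ does not depend on $\e$. Fix $G_0\in\mathcal C_c^\infty(\R^n)$ with values in $[0,1]$ and equal to $1$ on $\{|x_1|\le1,\ |x'|\le1\}$. For $\ell\ge1$ let
\[
G(x)=G_0\left(\frac{x_1-\lambda}\ell,x'\right),\qquad g=\delta'\ell^{-\frac12}G .
\]
We choose $\delta'>0$, independent of $\ell$, such that $\|g\|_{H^s}\le\delta/2$. We then put
\[
\Gamma=b\alpha_+\delta'\ell^{-\frac12},\qquad T=\frac\ell{4\omega_+},
\]
and we determine $\ell$ by the relation
\begin{equation}\label{ell2}
\Gamma T=(k+2)\log\lambda .
\end{equation}
Thus $\ell$ and $T$ are constant multiples of $\log^2\lambda$, and $T\le C_\delta\log^2(1/\e)$ for small $\e$. The data are
\[
\psi_0=\psi_*+g+\mathsf aGe^{-i\lambda x_1},\qquad u_0=u_*-ib^{-1}\lambda\,\mathsf aGe^{i\lambda x_1}.
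\]
The oscillating terms tend to $0$ in $X^s$, so $\|U_0^\e-U_*\|_{X^s}\le\delta$ for small $\e$.

Suppose that the conclusion fails. By \eqref{explosion}, there is a sequence $\e\to0$ along which the solutions exist on $[0,T]$ and satisfy
\begin{equation}\label{absurd}
\sup_{[0,T]}\|U\|_{Y^{s'}}\le L .
\end{equation}
In the rest of the proof the constants may depend on $L$, $\delta$ and $U_*$. The sign $\lesssim$ denotes an inequality up to a factor $C(\log\lambda)^C$.

\medskip\noindent\emph{Step 2: localization.}
Put $I=6k+8$ and, for $0\le l\le I$,
\[
\Pi_l=\chi\left(4^l\,\frac{D-\lambda e_1}r\right),\qquad f^\flat=\chi\left(4^{I+1}\frac Dr\right)f .
\]
To discard the region where $U_*$ lives, we work with the norm
\[
\|f\|_*=\|\Phi f\|,\qquad\Phi(x)=\left\langle\frac{x-\lambda e_1}r\right\rangle^{-s'}.
\]
We have $|\nabla\Phi|\le C\Phi/r$ and $\Phi(x)\le C\langle x-y\rangle^{s'}\Phi(y)$. So an operator is bounded for $\|\cdot\|_*$ as soon as its kernel is dominated by $r^nK(r(x-y))$ with $K$ rapidly decreasing. This covers all the localized multipliers used below.

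Let $1\le l\le I$ and $\sigma>\frac n2+1$. We claim that
\begin{align}
\left\|\Pi_l(fF)-f^\flat\Pi_lF-F^\flat\Pi_lf\right\|_*\le{}&\frac Cr\left(\|\nabla f\|_{L^\infty}\|\Pi_{l-1}F\|_*+\|\nabla F\|_{L^\infty}\|\Pi_{l-1}f\|_*\right)\nonumber\\
&+C\lambda^{-\sigma}r^{\frac n2-\sigma}\|f\|_{H^\sigma}\|F\|_{H^\sigma}.\label{pr}
\end{align}
Indeed, the spectral supports show that
\[
\Pi_l(fF)=\Pi_l(f^\flat\Pi_{l-1}F)+\Pi_l(F^\flat\Pi_{l-1}f)+\Pi_l\left((f-f^\flat)(F-F^\flat)\right).
\]
In the first two terms we commute $\Pi_l$ with the low frequency factor, and we estimate the kernel by the mean value theorem. In the last term, one of the two frequencies is at least $\lambda/4$. We estimate that factor in $L^2$, which gives $\lambda^{-\sigma}$. We estimate the Fourier transform of the other factor in $L^1$, which gives $r^{\frac n2-\sigma}$. This proves \eqref{pr}.

\medskip\noindent\emph{Step 3: the equations near the resonance.}
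Consider the vectors
\[
Z_l=e^{-i\lambda(x_1-\omega_+t)}\,\Pi_l\left(\bar\psi,\ \frac{ib}\lambda u,\ \psi,\ \frac{ib}\lambda\bar u\right)^{t}.
\]
By \eqref{absurd}, $\|Z_l\|\le C\lambda^{-s'}$. Also $\|Z_l\|_*\le C\|Z_{l-1}\|_*$ and $\|\nabla Z_l\|_*\le Cr\|Z_l\|_*$. We claim that, for $2\le l\le I$,
\begin{equation}\label{Z}
\partial_tZ_l+i\lambda\mathsf OZ_l+\mathsf V\partial_1Z_l=g\,\mathsf CZ_l+F_l,\qquad\|F_l\|_*\lesssim\frac1r\left(\|Z_{l-2}\|_*+\mathsf a\right),
\end{equation}
where
\[
\begin{array}{l}
\mathsf O=\operatorname{diag}(0,\,0,\,-2\omega_+,\,-\omega_+-\omega_-),\\[6pt]
\mathsf V=\operatorname{diag}(2\omega_+,\,\omega_+,\,-2\omega_+,\,-\omega_-),
\end{array}
\qquad
\mathsf C=b\begin{pmatrix}0&\alpha_+&0&\alpha_-\\ \alpha_+&0&\alpha_+&0\\0&-\alpha_+&0&-\alpha_-\\-\alpha_-&0&-\alpha_-&0\end{pmatrix}.
\]

The linear symbols of the four components are $-\e Q(\xi)$, $\omega(\xi)$, $\e Q(\xi)$ and $-\omega(-\xi)$. At $\xi=\lambda e_1$ their values are the diagonal entries of $\lambda(\mathsf O+\omega_+)$, and their gradients are those of $\mathsf V$ times $e_1$. On the support of $\Pi_{l-1}$, the second order Taylor remainder has size $r^2/\lambda=1/r$. Likewise, $\alpha(\pm\xi)$ and $|\xi|\alpha(\pm\xi)/\lambda$ differ there from $\alpha_\pm$ by $O(r/\lambda)$.

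For the nonlinear terms, we use \eqref{pr} with $\sigma=s'$ for $|\psi|^2$, and with $\sigma=s'-1$ for $\e V\psi$ and $\e V\bar\psi$. In both cases the last term of \eqref{pr} contributes at most
\[
C\lambda^{-s'}r^{\frac n2+1-s'}\le\frac{C\mathsf a}r,
\]
because $s'\ge3k+5+\frac n2$. It follows first that $\|\Pi_{l-1}|\psi|^2\|_*\le C(\|Z_{l-2}\|_*+\mathsf a/r)$. Hence the contribution of $\e\alpha_0|\psi|^2$ to $\e\Pi_{l-1}V$ and $\e\Pi_lV$ can be put into $F_l$. So can the terms $\e V^\flat\Pi_l\psi$ and $\e V^\flat\Pi_l\bar\psi$, and the commutators in \eqref{pr}. What remains is the term $g\mathsf CZ_l$, except that $\psi^\flat$ or $\bar\psi^\flat$ stands in place of $g$.

By \eqref{absurd} and the first equation of \eqref{S},
\[
\|\psi^\flat-\psi_*-g\|_{L^\infty}\le\|\psi^\flat-\psi\|_{L^\infty}+\|\psi-\psi_0\|_{L^\infty}+\mathsf a\le C\left(\frac1r+\e T\right)+\mathsf a\le\frac Cr .
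\]
Moreover $\Phi\le Cr^{-2s'}$ on $\supp\psi_*$, so $\|\psi_*Z_l\|_*\le Cr^{-2s'}\lambda^{-s'}\le C\mathsf a/r$. Since $g$ is real, \eqref{Z} follows.

\medskip\noindent\emph{Step 4: removing the nonresonant couplings.}
Let $\mathsf C_0$ be the matrix formed by the two diagonal $2\times2$ blocks of $\mathsf C$. It is symmetric, and its norm is $b\alpha_+$. The first two diagonal entries of $\mathsf O$ vanish and the last two do not. Hence there is a constant matrix $\mathsf S$ such that $i[\mathsf O,\mathsf S]=\mathsf C_0-\mathsf C$. Put
\[
\tilde Z_l=\left(1+\lambda^{-1}g\mathsf S\right)Z_l,\qquad\mathcal L=\partial_t+i\lambda\mathsf O+\mathsf V\partial_1-g\mathsf C_0 .
\]
The terms created by this change of unknown are bounded by $C\frac r\lambda\|Z_l\|_*+\frac C\lambda\|F_l\|_*$. Therefore
\begin{equation}\label{LZ}
\|\mathcal L\tilde Z_l\|_*\lesssim\frac1r\left(\|Z_{l-2}\|_*+\mathsf a\right).
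\end{equation}
An integration by parts shows that any smooth $X$ satisfies $\frac d{dt}\|X\|_*\le(\Gamma+C/r)\|X\|_*+\|\mathcal LX\|_*$. As $T/r\to0$, this gives
\begin{equation}\label{LX}
\sup_{[0,T]}e^{-\Gamma t}\|X\|_*\le2\|X(0)\|_*+2T\sup_{[0,T]}e^{-\Gamma t}\|\mathcal LX\|_* .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The Sobolev norms of $G$, $g$ and $U_*$ are all $\lesssim1$. Hence, up to $O(\lambda^{-N})$ in $L^2$ for every $N$,
\[
Z_l(0)=\mathsf aG\,(1,1,0,0)^t .
\]
Let $z_l=\sup_{[0,T]}e^{-\Gamma t}\|Z_l\|_*$. From \eqref{LZ} and \eqref{LX} we obtain
\[
z_0\le C\lambda^{-s'},\qquad z_l\lesssim\mathsf a+\frac{z_{l-2}}r .
\]
Since $r^{-3(k+1)}\lambda^{-s'}=\mathsf a$ and $I-2=6(k+1)$, we get $z_{I-2}\lesssim\mathsf a$.

Let $X$ be the solution of $\mathcal LX=0$ with $X(0)=\mathsf aG(1,1,0,0)^t$. Applying \eqref{LX} to $\tilde Z_I-X$, we find
\begin{equation}\label{close}
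\|\tilde Z_I(T)-X(T)\|_*\lesssim\frac{\mathsf ae^{\Gamma T}}r .
\end{equation}
The last two components of $X$ vanish. The first two solve a hyperbolic system in $(t,x_1)$ with speeds $2\omega_+$ and $\omega_+$, in which $x'$ is a parameter. Its coefficients and data are constant where $G=1$. By finite speed of propagation,
\[
X=\mathsf ae^{\Gamma t}(1,1,0,0)^t\qquad\text{for }|x_1-\lambda|\le\ell-2\omega_+t,\quad|x'|\le1 .
\]
At time $T$ this region has length $\ell\ge1$, and $\Phi\ge\frac12$ on it. By \eqref{close} and \eqref{ell2}, there is $c>0$ such that, for small $\e$,
\[
\|Z_I(T)\|\ge c\,\mathsf ae^{\Gamma T}=c\lambda^{1-s'} .
\]
This contradicts $\|Z_I\|\le C\lambda^{-s'}$.
\end{proof}

\subsection{End of the proof}

\emph{Part (i).} Let $C$ be the constant of Theorem \ref{exist} and let $T=(2C)^{-2}\log^2(1/\e)$. Then $C\e Te^{C\sqrt T}=CT\sqrt\e$, so \eqref{time} holds for small $\e$. Hence every $\mathcal T=O(\log^2(1/\e))$ is admissible for $(s,s-1)$, and a fortiori for $(s,s-k)$.

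Conversely, suppose that $\mathcal T(\e)/\log^2(1/\e)$ is unbounded as $\e\to0$. For any $c>0$ we have $c\mathcal T(\e)\ge C_\delta\log^2(1/\e)$ along a sequence $\e\to0$. Theorem \ref{unstable} with $U_*=0$ shows that the property in Definition \ref{def} fails for $R=\delta$, however small $\delta$ may be.

Suppose now that $\mathcal T(\e)/\log^2(1/\e)\to\infty$. For $N\in\mathbb N^*$, let $\mathcal F_N$ be the set of data in $X^s$ such that, for every $\e\le1/N$, the solution exists on $[0,\mathcal T(\e)]$ and is bounded there by $N$ in $Y^{s-k}$. By \eqref{explosion}, any datum for which \eqref{generic} fails belongs to some $\mathcal F_N$.

The set $\mathcal F_N$ is closed. Indeed, take a convergent sequence of its elements and fix $\e\le1/N$. By repeated use of \eqref{top}, the solutions are bounded in $X^s$ on $[0,\mathcal T(\e)]$. As in the proof of Theorem \ref{exist}, a subsequence converges to a solution which has the limit datum and obeys the same bounds. By uniqueness and \eqref{explosion}, the limit datum is in $\mathcal F_N$.

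The set $\mathcal F_N$ has empty interior. Indeed, every open subset of $X^s$ contains a closed ball centered at some $U_*\in(\mathcal C_c^\infty)^2$. By Theorem \ref{unstable}, that ball is not contained in $\mathcal F_N$. Thus \eqref{generic} holds outside a countable union of closed nowhere dense sets.

\medskip\noindent\emph{Part (ii).} Let $\|U_0\|_{X^s}\le R$. Then $Cy_s(0)\le R'$, where $C$ is the constant in \eqref{ell} and $R'$ depends only on $R$. As long as $y_s\le3R'$, we have $\|U\|_{Y^s}\le M$ with $M$ depending only on $R$. Inequality \eqref{ell} then gives $y_s(t)\le R'e^{C_M\e t}$. By continuity and \eqref{explosion}, the solution exists and satisfies $y_s\le2R'$ up to the time $c/\e$, where $c=\min(1,\log2/C_M)$. \qed

\section{Final remarks}\label{S5}

\subsection{What is not proved}

Theorem \ref{main} concerns existence together with uniform bounds, which is what the justification of an asymptotic model requires. We do not prove that solutions blow up in finite time. After the instability has set in, they may persist with large norms, as they do in the one-dimensional cases covered by \cite{Ol1,LM}.

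The loss $k$ is arbitrary, but our argument needs $s$ to be larger than about $4k$. We do not decide whether a fixed low norm can stay bounded for much longer when the data are very smooth. The theorem also makes no statement about classes of data defined by conditions other than Sobolev regularity.

\subsection{The supersonic case}

The condition $|v|<c_0$, which is automatic for gravity waves, cannot simply be dropped. Suppose that $n\ge2$, $|v|>c_0$ and $\alpha_1v+\alpha_2\ne0$. Then $\omega$ vanishes on a cone on which $\alpha\neq0$. Take $u_0=0$ and a nonzero $\psi_0\in\mathcal C_c^\infty$.

Assume that the solutions are bounded in $Y^{s_0}$ on a fixed interval as $\e\to0$. Then $\psi\to\psi_0$ in $H^{s_0-2}$, so $u$ converges in $L^2$ to a function $u^0$ with
\[
|\hat u^0(t,\xi)|=\frac{2\,|\sin(t\omega(\xi)/2)|}{|\omega(\xi)|}\,|\xi|\,|\alpha(\xi)|\,\left|\mathcal F(|\psi_0|^2)(\xi)\right| .
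\]
The last factor does not vanish near $\xi=0$. Integrating over the set $\{|\omega|\le1/t\}$ in a small fixed annulus, we get $\|u^0(t)\|^2\ge ct$ for large $t$. In this regime, therefore, uniform bounds fail on every time scale which tends to infinity.

\section{Appendix: Littlewood--Paley theory}

We gather here the three estimates used in Section \ref{S2}. The first two are standard, see \cite[Chapter 2]{BCD}.

\begin{proposition}\label{comm}
If $m\in\mathcal S_\lambda$, then, in the operator norm of $L^2$,
\[
\|[m(D),f]\|\le\frac C\lambda\|\nabla f\|_{L^\infty},\qquad\left\|i[m(D),f]-\nabla f\cdot(\nabla m)(D)\right\|\le\frac C{\lambda^2}\|\nabla^2f\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
The kernel of the commutator is $K(x-y)(f(y)-f(x))$, where $K=\mathcal F^{-1}m$ satisfies $\||x|^lK\|_{L^1}\le C\lambda^{-l}$. We expand $f(y)$ at the point $x$ to the first or second order, and we use Young's inequality.
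\end{proof}

\begin{proposition}\label{prod}
Let $\sigma>0$ and $R_j=\Delta_j(fF)-f\Delta_jF-F\Delta_jf$. Then
\[
\left\|\left(2^{j\sigma}\|R_j\|\right)\right\|_{\ell^2}\le C\left(\|f\|_{W^{1,\infty}}\|F\|_{H^{\sigma-1}}+\|F\|_{W^{1,\infty}}\|f\|_{H^{\sigma-1}}\right).
\]
\end{proposition}

\begin{proof}
We use Bony's decomposition $fF=T_fF+T_Ff+R(f,F)$, where $T_fF=\sum_lS_{l-1}f\,\Delta_lF$ and $S_l=\sum_{l'<l}\Delta_{l'}$. We have
\[
\Delta_jT_fF-f\Delta_jF=\sum_{|l-j|\le4}\left([\Delta_j,S_{l-1}f]\Delta_lF+(S_{l-1}f-f)\Delta_j\Delta_lF\right).
\]
The $L^2$ norm of this sum is at most $C2^{-j}\|f\|_{W^{1,\infty}}\sum_{|l-j|\le4}\|\Delta_lF\|$. The term $T_Ff$ is treated symmetrically. Finally, for $\sigma>0$, the remainder $R$ maps $B^1_{\infty,\infty}\times H^{\sigma-1}$ continuously into $H^\sigma$, see \cite[Theorem 2.85]{BCD}.
\end{proof}

The last estimate deals with symbols whose derivatives do not decay. The functions $\eta_z$ are those of Step 2 in the proof of Proposition \ref{block}.

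\begin{proposition}\label{weight}
Let $\rho>0$ satisfy $\rho(x)\le C\langle x-y\rangle^{n+1}\rho(y)$, and let $m$ be bounded together with all its derivatives. Then
\[
\|\rho\,m(D)f\|\le C\|\rho f\| .
\]
Assume moreover that $|\partial^\gamma m|\le C_\gamma\e$ for $\gamma\ne0$, and that $\|\eta_zg\|_{H^{s_0-1}}\le\rho(z)$ for all $z\in\mathbb Z^n$. Then
\[
\|\rho^{-1}[m(D),g]f\|\le C\e\|f\|,\qquad\|[m(D),g]f\|\le C\e\|\rho f\| .
\]
\end{proposition}

\begin{proof}
Let $N=3n+4$. Multiplication by $m$ is bounded on $H^N(\R^n_\xi)$. Hence $\langle x-z'\rangle^Nm(D)\langle x-z'\rangle^{-N}$ is bounded on $L^2$, uniformly in $z'$, and
\begin{equation}\label{off}
\|\eta_z\,m(D)\,\eta_{z'}\|\le C\langle z-z'\rangle^{-N}\max_{|\gamma|\le N}\|\partial^\gamma m\|_{L^\infty}.
\end{equation}
The first inequality follows from Schur's test on $\mathbb Z^n$.

The operator $\eta_z[m(D),g]\eta_{z'}$ only depends on the values of $g$ on $\supp\eta_z\cup\supp\eta_{z'}$. We may thus replace $g$ by the sum $\tilde g$ of the $\eta_{z''}g$ with $z''$ at a bounded distance from $z$ or $z'$. Since $s_0-1>\frac n2+1$,
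\[
\int|\xi|\,|\mathcal F\tilde g(\xi)|\,d\xi\le C\left(\rho(z)+\rho(z')\right).
\]
Now $[m(D),e^{ix\cdot\xi}]=e^{ix\cdot\xi}\left(m(D+\xi)-m(D)\right)$, and the symbol $m(\cdot+\xi)-m$ and its derivatives are bounded by $C\e|\xi|$. Using \eqref{off} and integrating in $\xi$, we obtain
\[
\|\eta_z[m(D),g]\eta_{z'}\|\le C\e\langle z-z'\rangle^{-N}\left(\rho(z)+\rho(z')\right)\le C\e\langle z-z'\rangle^{n+1-N}\min\left(\rho(z),\rho(z')\right).
\]
Schur's test gives the last two inequalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BSSZ} S. Baumstark, G. Schneider, K. Schratz and D. Zimmermann, \emph{Effective slow dynamics models for a class of dispersive systems}, CRC Preprint 2018/40, Karlsruhe Institute of Technology.

\bibitem{BR} D. J. Benney and G. J. Roskes, \emph{Wave instabilities}, Stud. Appl. Math. \textbf{48} (1969).

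\bibitem{Burtea} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. \textbf{106} (2016), 203--236; arXiv:1509.07797.

\bibitem{CM} T. Colin and G. M\'etivier, \emph{Instabilities in Zakharov equations for laser propagation in a plasma}, in Phase Space Analysis of Partial Differential Equations, Birkh\"auser, 2006.

\bibitem{Doi} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994), 319--328.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3407--3412.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{On the Zakharov and Zakharov--Schulman systems}, J. Funct. Anal. \textbf{127} (1995), 204--234.

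\bibitem{Kruer} W. L. Kruer, \emph{The Physics of Laser Plasma Interactions}, Addison-Wesley, 1988.

\bibitem{Lannes} D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, Math. Surveys and Monographs 188, AMS, 2013.

\bibitem{LM} F. Linares and C. Matheus, \emph{Well posedness for the 1D Zakharov--Rubenchik system}, Adv. Differential Equations \textbf{14} (2009), 261--288.

\bibitem{LT} Y. Lu and B. Texier, \emph{A stability criterion for high-frequency oscillations}, M\'em. Soc. Math. Fr. \textbf{142} (2015).

\bibitem{Luong} H. Luong, \emph{Revisiting the Cauchy problem for the Zakharov--Rubenchik/Benney--Roskes system}, arXiv:2510.00692.

\bibitem{LMS} H. Luong, N. J. Mauser and J.-C. Saut, \emph{On the Cauchy problem for the Zakharov--Rubenchik/Benney--Roskes system}, Commun. Pure Appl. Anal. \textbf{17} (2018), 1573--1594; arXiv:1802.06586.

\bibitem{MN} N. Masmoudi and K. Nakanishi, \emph{Energy convergence for singular limits of Zakharov type systems}, Invent. Math. \textbf{172} (2008), 535--583.

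\bibitem{Ol1} F. Oliveira, \emph{Stability of the solitons for the one-dimensional Zakharov--Rubenchik equation}, Phys. D \textbf{175} (2003), 220--240.

\bibitem{Ol2} F. Oliveira, \emph{Adiabatic limit of the Zakharov--Rubenchik equation}, Rep. Math. Phys. \textbf{61} (2008), 13--27.

\bibitem{PS} G. Ponce and J.-C. Saut, \emph{Well-posedness for the Benney--Roskes/Zakharov--Rubenchik system}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 811--825.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. \textbf{97} (2012), 635--662.

\bibitem{SW} S. H. Schochet and M. I. Weinstein, \emph{The nonlinear Schr\"odinger limit of the Zakharov equations governing Langmuir turbulence}, Comm. Math. Phys. \textbf{106} (1986), 569--580.

\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

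\bibitem{ZR} V. E. Zakharov and A. M. Rubenchik, \emph{Nonlinear interaction of high-frequency and low-frequency waves}, Prikl. Mekh. Tekh. Fiz. \textbf{5} (1972), 84--98.

\end{thebibliography}
\end{document}
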